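# The Sharp Rate in the Radial Law for Random Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_n$ be the partial sums of a power series with i.i.d. nonconstant real or complex coefficients $\xi_k$. Let $\Delta_n$ be the largest difference, over all $x\in\mathbb R$, between the number of zeros of $f_n$ in the disk of radius $1+x/n$ and $\frac n2(1+\coth x-1/x)$. For bounded symmetric or Gaussian coefficients, Kawada proved that $\Delta_n=o(n)$ almost surely, with error $O(n^{33/34}(\log n)^{7/2})$ for bounded $x$. We show that $\Delta_n=O(\sqrt{n\log\log n})$ almost surely if and only if $\mathbb E|\xi_0|^4<\infty$. In that case we find the exact constant and all limit shapes of the rescaled error. For $2<p<4$ we show that $\Delta_n=o(n^{2/p})$ almost surely if and only if $\mathbb E|\xi_0|^p<\infty$. No symmetry, centering or density is assumed.

## 1. Introduction

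Let $\xi,\xi_0,\xi_1,\dots$ be i.i.d. real or complex random variables that are not almost surely constant, and put
$$f_n(z)=\sum_{k=0}^n\xi_kz^k .$$
Let $\nu_n(r)$ count the zeros of $f_n$ with $|z|\le r$, with multiplicity, and set $\nu_n(r)=0$ if $r<0$ or $f_n\equiv0$. Put
$$\Phi(x)=\frac12\Big(1+\coth x-\frac1x\Big),\qquad \Delta_n=\sup_{x\in\mathbb R}\big|\nu_n(1+x/n)-n\Phi(x)\big| .$$

Erdős [8] asked whether $\nu_n(1)/n\to\frac12$ almost surely for random signs. Kawada [11, Theorem 1.1] derived this from a radial law. For bounded symmetric or Gaussian coefficients, almost surely $\Delta_n=o(n)$, and the supremum over any bounded range of $x$ is $O(n^{33/34}(\log n)^{7/2})$. We determine the true size of $\Delta_n$ and the exact class of laws for which it has that size.

### 1.1. The sharp radial law

Let $S_x$ have density proportional to $e^{2xs}$ on $[0,1]$, so that $\mathbb ES_x=\Phi(x)$. Put $\varphi_x(v)=\mathbb Ee^{ivS_x}$ and $\beta_x(v)=\mathbb E(S_x-\Phi(x))e^{ivS_x}$, and for $q\ge1$ put
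$$K_q(x,x')=\frac1{2\pi}\int_{\mathbb R}\beta_x\overline{\beta_{x'}}\,\big(\varphi_x\overline{\varphi_{x'}}\big)^{q-1}dv .$$
When $\mathbb E|\xi|^4<\infty$, let $\xi^\circ$ be $\xi$ normalized to mean zero and $\mathbb E|\xi^\circ|^2=1$. Put $\zeta=\mathbb E(\xi^\circ)^2$ and
$$K=\operatorname{Var}\big(|\xi^\circ|^2\big)K_1+\sum_{q\ge2}\big(1+|\zeta|^{2q}\big)K_q .$$
This is a continuous covariance kernel, and $K(x,x)\to0$ as $|x|\to\infty$ (Lemma 5.1). Write $\Lambda_n=\sqrt{2n\log\log n}$.

**Theorem 1.1 (Sharp radial law).** *Almost surely,*
$$\limsup_{n\to\infty}\frac{\Delta_n}{\Lambda_n}=\begin{cases}\max_{x\in\mathbb R}\sqrt{K(x,x)}\in(0,\infty)&\text{if }\mathbb E|\xi|^4<\infty,\\ \infty&\text{if }\mathbb E|\xi|^4=\infty.\end{cases}$$

Thus the exponent $33/34$ becomes $1/2$, and the estimate holds at all radii at once. We do not determine where the maximum of $K(x,x)$ is attained.

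### 1.2. The functional law

The first case of Theorem 1.1 follows from a description of all limit shapes of the error
$$D_n(x)=\nu_n(e^{x/n})-n\Phi(x).$$

**Theorem 1.2 (Limit shapes).** *Let $\mathbb E|\xi|^4<\infty$. Almost surely $(D_n/\Lambda_n)$ is relatively compact for uniform convergence on $\mathbb R$, and its set of limit points is the unit ball $\mathcal B$ of the reproducing kernel Hilbert space of $K$.*

In particular $\limsup\pm D_n(x)/\Lambda_n=\sqrt{K(x,x)}$ for all $x$ simultaneously. We have $K_1(0,0)=1/12$ and $\sum_{q\ge1}K_q(0,0)=c_G/2$, where $c_G=0.3058\ldots$ is the constant of [11]. For real coefficients this gives $K(0,0)=c_G+\kappa_4/12$, with $\kappa_4=\mathbb E(\xi^\circ)^4-3$.

### 1.3. Heavier tails

Below four moments the rate is set by the tail of $\xi$.

**Theorem 1.3 (Intermediate moments).** *Let $2<p<4$. If $\mathbb E|\xi|^p<\infty$, then $\Delta_n=o(n^{2/p})$ almost surely. Otherwise $\limsup\Delta_n/n^{2/p}=\infty$ almost surely.*

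### 1.4. Ideas of the proofs

The argument principle expresses $\nu_n(r)$ through an integral with the singular factor $1/f_n$. We smooth this factor with a kernel whose Fourier transform equals one near the origin, so that the error contains only high frequencies. In a high moment of the error, every term with an isolated angle then contains a characteristic function at a high frequency and is negligible. The smoothing error is therefore smaller than $\sqrt n$ by a power of $n$, at all radii.

The smoothed integral is a weighted sum of the $|\xi_k|^2$ plus a remainder of Hermite rank four. The weighted sum accounts for the moment conditions. The remainder is asymptotically Gaussian with a polynomial error, which permits chaining in the degree and the radius. For the converse statements, Jensen's formula bounds $\Delta_n$ from below in terms of the leading coefficient.

### 1.5. Related work

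Shepp and Vanderbei [16] found the profile $\Phi$ for the mean count of Gaussian polynomials, and Ibragimov and Zeitouni [10] extended the mean asymptotics to domains of attraction of stable laws. Yakir [19] answered Erdős's question in probability. Informal almost-sure arguments by Chojecki and by Kwon and Zou are recorded in [11].

The closest work is [11]. At the radius one it gives the error $O(n^{3/4}\sqrt{\log n})$ for signs, under any coupling of the degrees, and the law of the iterated logarithm for real Gaussians. It also gives the variance constant $c_G+\kappa_4/12$ for signs and for a class of symmetric densities. Its Remark 1.7 states the iterated logarithm for signs under three hypotheses, and Theorem 1.2 yields that conclusion without them. We take from [11] the smoothing of the winding, the quadratic statistic, and the combination of coarse increments, fine increments and block proxies.

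Lemma 3.2 adapts the differencing argument of Do, Nguyen and Nguyen [7] and Cook and Nguyen [6]. Dependence on the fourth cumulant was found for real zeros in [1, 7]. Gaussian variance formulas of the type of $\sum_qK_q(x,x)$ appear in [2, 13]. The Wick expansion is that of Sodin and Tsirelson [17], used for norms of nested Littlewood polynomials in [5]. Theorem 1.2 has the form of the theorems of Strassen [18] and Finkelstein [9].

### 1.6. Organization

Section 2 fixes the notation. Section 3 replaces the count by a smooth functional. Section 4 estimates that functional and proves the first half of Theorem 1.3. Section 5 contains the Gaussian approximation, Section 6 proves Theorem 1.2, and Section 7 proves the converse statements.

## 2. Preliminaries

We truncate the coefficients, normalize the polynomial on each circle, and define the smoothed winding integral. For an angle, $|\theta|$ is the distance to $2\pi\mathbb Z$, and $\int_{\mathbb T}$ is the mean over the circle.

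Since $0\le\Phi'(x)\le\frac12\min(1,x^{-2})$ and $0<1/\log r-1/(r-1)<1$, we have $|\Delta_n-\|D_n\|_\infty|\le1$. Moreover
$$\frac{\sum_{k\le n}kr^{2k}}{\sum_{k\le n}r^{2k}}=(n+1)\Phi((n+1)\log r)-\Phi(\log r)=n\Phi(n\log r)+O(1).\tag{2.1}$$

### 2.1. Truncation and conventions

In Sections 2–6 we fix $p\in(2,4]$ with $\mathbb E|\xi|^p<\infty$ and scale $\xi$ to have variance one. The letter $N$ denotes a large power of two, and $T=N^{1/p}$. Write
$$\xi_k\mathbf 1\{|\xi_k|\le T\}=s_Nc_k,\qquad c_k=\mu_N+\eta_k,$$
with $s_N>0$, $\mathbb E\eta_k=0$ and $\mathbb E|\eta_k|^2=1$. Then $s_N\to1$, $s_N\mu_N=\mathbb E\xi+O(T^{1-p})$, $|\eta_k|\le2T$ and $\mathbb E|\eta_k|^p\le C$. Hence
$$\mathbb E|\eta_k|^3\le C(1+T^3/N),\qquad N\,\mathbb E|\eta_k|^4\le CT^4.\tag{2.2}$$
Almost surely $\max_{k\le N}|\xi_k|=o(T)$. So for large $N$ and all $n\le N$, $f_n$ has the zeros of $P_n(z)=\sum_{k\le n}c_kz^k$.

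Put $\gamma=(p-2)/100$, $U=N^\alpha$ and $\varepsilon=U^{-4}$. The letter $B$ denotes $CU^A$ with an absolute exponent $A$ that may increase from line to line. Finitely many such exponents occur. We fix $\alpha>0$ so small that $B$ is negligible whenever it is compared with a power of $N$ whose positive exponent depends only on $p$.

We write $X\prec A$ if $\|X\|_j\le C_{j,\kappa}N^\kappa A$ for all $j\ge1$ and $\kappa>0$, uniformly in the parameters. This relation is preserved by products and by maxima of $N^{O(1)}$ variables. It implies that almost surely $|X|\le N^\kappa A$ for all large $N$. Our smoothed functionals are $N^{O(1)}$-Lipschitz in $\theta$ and $\log r$, so a net argument also allows suprema over these parameters.

### 2.2. Windows

For $r>0$ put $u=N\log r$ and $L=N/(1+|u|)$. A *window* is a triple $\tau=(l,n,r)$ with integers $0\le l\le N/4$ and $N/2\le n\le N$, and with $L\ge T^2/\log^2N$. Put $t=T/\sqrt L$, so that $t\le\log N$. For $l\le k\le n$ let
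$$a_k=\frac{r^k}{(\sum_{j=l}^nr^{2j})^{1/2}},\qquad m=\sum_kka_k^2,\qquad b_k=\frac{k-m}La_k,\qquad w_k=(a_k,b_k),$$
and let $w_k=0$ for other $k$. Then $\sum a_kb_k=0$ and $r\partial_ra_k=Lb_k$. Let $k_*=l$ if $r\le1$ and $k_*=n$ otherwise. On $[l,n]$,
$$a_k\asymp L^{-1/2}e^{-|k-k_*|/L},\qquad |w_k|\le CL^{-1/2}e^{-|k-k_*|/2L},\qquad |m-k_*|\le CL.$$
Let $I_*$ consist of the $\lfloor L/4\rfloor$ indices in $[l,n]$ nearest to $k_*$.

For a sequence $c$ put
$$W[c](\theta)=(Z,Y)=\sum_kw_kc_ke^{ik\theta}.$$
Rosenthal's inequality gives $\sup_\theta|W[\eta]|\prec1$. Primes refer to a second window. The coordinates of $w_k$ and of $w_kw_k'^{\mathsf T}$ are monotone on boundedly many intervals, so summation by parts gives
$$|W[1](\theta)|\le\frac C{\sqrt L|\theta|},\qquad \mathcal A(\theta):=\sum_kw_kw_k'^{\mathsf T}e^{ik\theta}=O\Big(\frac1{1+\sqrt{LL'}|\theta|}\Big).\tag{2.3}$$
For $|u-u'|\le1$ put
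$$d=\big((|n-n'|+|l-l'|)/L\big)^{1/2}+|u-u'|.$$
Differentiating in $u$, and then moving the endpoints, gives
$$\|w-w'\|_2+|L'/L-1|\le Cd.\tag{2.4}$$

### 2.3. The smoothed winding integral

If $l=0$ and $P_n$ has no zero on $|z|=r$, the argument principle shows that $P_n$ has
$$m+L\int_{\mathbb T}\operatorname{Re}(Y/Z)\tag{2.5}$$
zeros inside this circle.

Fix a radial Schwartz function $\rho$ on $\mathbb C$ whose Fourier transform $\hat\rho$ takes values in $[0,1]$, equals one for $|\lambda|\le1$, and vanishes for $|\lambda|\ge2$. The convolution of $1/z$ with $\delta^{-2}\rho(z/\delta)$ is
$$\psi_\delta(z)=\frac1z\int_{|v|\le|z|/\delta}\rho(v)\,d^2v=\frac1{2\pi i}\int\frac{\hat\rho(\delta\lambda)}{\bar\lambda}e^{i\operatorname{Re}(\lambda z)}d^2\lambda.\tag{2.6}$$
It satisfies $|\nabla^j\psi_\delta|\le C_j\delta^{-j-1}$, $|\psi_\delta(z)|\le C/|z|$ and $|\psi_\delta(z)-1/z|\le C\delta^2|z|^{-3}$. Define
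$$F_\delta(c)=L\int_{\mathbb T}\operatorname{Re}\big(Y\psi_\delta(Z)\big),\qquad F=F_\varepsilon.$$

## 3. Smoothing the count

We show that $\nu_n(r)=m+F(c)$ up to an error much smaller than $\sqrt N$. Here $c=\mu_N+\eta$. We first compare $F$ with $F_\delta$ for a very small $\delta$, and then compare $F_\delta$ with the count. We use Esseen's inequality: for a random vector $V$ in $\mathbb R^j$,
$$\sup_v\mathbb P(|V-v|\le\delta)\le C_j\delta^j\int_{|\lambda|\le1/\delta}|\mathbb Ee^{i\lambda\cdot V}|\,d\lambda.$$

### 3.1. Cells and characteristic functions

**Lemma 3.1 (One cell).** *For any coefficients bounded by $N$, any $\delta\in[N^{-A},1]$ and any arc $I$ of length at most $2\pi/L$,*
$$L\int_I|\operatorname{Re}(Y\psi_\delta(Z))|\,d\theta\le C_A\log N.$$

*Proof.* Put $g(s)=e^{-im\theta}Z(\theta)$ with $\theta=\theta_0+s/L$. The integrand is $|\operatorname{Im}(g'\psi_\delta(g))|$. The function $g$ is entire, and $|g|\le CN^2$ for $|\operatorname{Im}s|\le\frac12$. On $[-\frac14,\frac14]$ we may therefore replace $g$ by a Taylor polynomial $P$ of degree $C_A\log N$, changing the integrand by at most one. By (2.6), $|\operatorname{Im}(P'\psi_\delta(P))|\le C|\operatorname{Im}(P'/P)|$. Each root of $P$ contributes at most $\pi$ to $\int_{\mathbb R}|\operatorname{Im}(P'/P)|$. Boundedly many such intervals cover $I$. ∎

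Call $\theta$ *generic* if it is at distance at least $U/L$ from every $2\pi a/h$ with integers $a$ and $1\le h\le U$. Call $\theta,\theta'$ *separated* if $|\theta\pm\theta'|\ge U/L$ for both signs.

**Lemma 3.2 (Decay).** *Fix $j$ and $A$. Let $\theta_1$ be generic and separated from $\theta_2,\dots,\theta_j$. Let $|\lambda_i|\le N^A$ and $v_k=a_k\sum_{i\le j}\lambda_ie^{\mathrm ik\theta_i}$. For every set $E$ of at most $j$ indices,*
$$\prod_{k\notin E}\big|\mathbb Ee^{i\operatorname{Re}(v_k\eta_k)}\big|\le C\exp\big(-c\min(|\lambda_1|,\log^2N)\big).$$

*Proof.* Let $y$ be the difference of two independent copies of $\eta_0$. There is $C_0$ with $\mathbb P(C_0^{-1}\le|y|\le C_0)\ge C_0^{-1}$ for all large $N$. With $\|\cdot\|$ the distance to $\mathbb Z$,
$$\big|\mathbb Ee^{i\operatorname{Re}(v\eta_0)}\big|\le\exp\big(-4\,\mathbb E\|\operatorname{Re}(vy)/2\pi\|^2\big).\tag{3.1}$$
Fix $y$ with $C_0^{-1}\le|y|\le C_0$, and put $x_k=\operatorname{Re}(v_ky)/2\pi$ and $S=\sum_{k\in I_*}\|x_k\|^2$. It suffices to show that $S\le\log^2N$ implies $|\lambda_1|\le C(1+S)$.

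*Differences.* Dirichlet's theorem gives $1\le h\le U$ with $|h\theta_i|\le CU^{-1/j}$ for all $i$. Also $|r^h-1|\le CU/L$. So the $\ell$-th differences of $(x_k)$ with step $h$ are at most $CN^A(CU^{-1/j})^\ell$, which is less than $\frac12$ for a large constant $\ell$.

At most $4^{\ell+1}S$ indices of $I_*$ have $\|x_k\|\ge2^{-\ell-1}$. Hence some interval $I\subset I_*$ of $M\ge cL/(1+S)$ indices contains none of them. On $I$ write $x_k=n_k+e_k$, with $n_k$ the nearest integer. The $\ell$-th differences of $(n_k)$ with step $h$ are integers of modulus less than one, so they vanish. Thus on each residue class modulo $h$ in $I$, $n_k$ is a polynomial of degree less than $\ell$, bounded by $CN^A$.

*Testing.* Let $\omega\ge0$ be a fixed nonzero smooth function supported in $(0,1)$. We sum $x_k=n_k+e_k$ against $\omega((k-\min I)/M)e^{-ik\theta_1}$. Repeated summation by parts shows that an amplitude which is smooth and compactly supported at scale $M'$, summed against $e^{ik\theta}$, gains any fixed power of $(M'|\theta|)^{-1}$.

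For $n_k$, on each residue class, $M'=M/h$ and $|h\theta_1|\ge hU/L$. For the terms of $x_k$ other than $a_ky\lambda_1e^{ik\theta_1}/4\pi$, we have $M'=M$ and the frequency is at least $U/L$. As $MU/L\ge cU/\log^2N$, these sums total $O(1)$. The remaining term of $x_k$ gives at least $c|\lambda_1|M/\sqrt L$, and the $e_k$ give at most $C\sqrt{MS}$. Therefore $|\lambda_1|\le C\sqrt{SL/M}+C\le C(1+S)$. ∎

### 3.2. The high frequencies

**Proposition 3.3.** *For fixed $A\ge1$ and $\delta=N^{-A}$, we have $F_\delta(c)-F(c)\prec\sqrt L/U$.*

*Proof.* Put $\psi=\psi_\delta-\psi_\varepsilon$. Its Fourier transform is bounded and supported in $U^4\le|\lambda|\le2/\delta$, and
$$|\psi(z)|\le C(\delta+|z|)^{-1}(1+|z|/\varepsilon)^{-2}.\tag{3.2}$$
Divide the circle into $\lceil L\rceil$ equal cells, and let $X_I$ be the contribution of the cell $I$ to $F_\delta-F$. By Lemma 3.1, $|X_I|\le C\log N$.

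Call a cell good if all its points are generic and satisfy $|\theta|\ge1/(U\sqrt L)$. There are at most $C(U^3+\sqrt L/U)\le C\sqrt L/U$ other cells, and we discard them. On the good cells $\sup|Y|\prec U$, by (2.3).

Expand the $2q$-th moment of the sum over good cells. In a tuple $(I_1,\dots,I_{2q})$, join two positions if their cells contain points that are not separated.

*An isolated position.* Suppose that position one is isolated. Expand each $Y$ as a sum over $k$, and each $\psi(Z)$ as a Fourier integral. This writes $\mathbb E\prod X_{I_i}$ as a superposition, of total mass $N^{O(1)}$, of expectations of $\exp(i\operatorname{Re}\sum_kv_kc_k)$ times $2q$ factors $c_k$ or $\bar c_k$. Here $v_k$ is as in Lemma 3.2, with $|\lambda_1|\ge U^4$. By independence and that lemma, the result is $O(N^{O(1)}e^{-c\log^2N})$.

*No isolated position.* Now there are $j\le q$ components, and at most $CL^jU^{2q-j}$ tuples have $j$ components. Choose one cell from each component, and bound the other factors by $C\log N$.

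For angles $\theta_1,\dots,\theta_j$ in the chosen cells, Lemma 3.2 applies with each of them in the role of $\theta_1$. So the characteristic function of $(Z(\theta_i))_{i\le j}$ has bounded integral over $|\lambda|\le1/\delta$. By Esseen's inequality this vector lies in any cube of side $\delta$ with probability $O(\delta^{2j})$. Then (3.2) gives $\mathbb E\prod_{i\le j}|\psi(Z(\theta_i))|\le C\varepsilon^j$. Hence $\mathbb E\prod|X_{I_i}|\le CN^\kappa(U\varepsilon)^j$ for every $\kappa>0$.

Altogether the moment is at most $CN^\kappa U^{2q}\sum_{j\le q}(L\varepsilon)^j\le CN^\kappa(L/U^2)^q$. ∎

### 3.3. From the integral to the count

Call $r$ *clear* for $n$ if $\log r\in N^{-10}\mathbb Z$ and the circle $|z|=r$ is at distance at least $N^{-10}/4$ from the zeros of $P_n$.

**Lemma 3.4 (Clear circles).** *There is $A$ such that, with probability $1-O(1/N)$, $\min_\theta|Z|\ge N^{-A}$ for all windows $(0,n,r)$ with $r$ clear for $n$.*

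*Proof.* Let $J=80$, and for $0\le j<J$ put
$$V_j(\theta)=\sum_k\Big(\frac{k-k_*}L\Big)^ja_kc_ke^{ik\theta}.$$
For $\lambda\in\mathbb C^J$ let $v_k$ be the coefficient of $c_k$ in $\sqrt L\sum_j\lambda_jV_j$. On $I_*$ we have $|v_k|\le C|\lambda|$ and $\sum_{I_*}|v_k|^2\ge cL|\lambda|^2$.

With $y$ as in (3.1), consider the real quadratic form
$$Q(\lambda)=\sum_{k\in I_*}\mathbb E\big[(\operatorname{Re}v_ky)^2;\,|y|\le C_0\big].$$
It satisfies $Q(\lambda)+Q(i\lambda)\ge2cL|\lambda|^2$. The span $E$ of its eigenvectors with eigenvalue below $cL$ has $E\cap iE=0$. So $Q\ge cL|\lambda|^2$ on a real subspace of dimension $J$. By (3.1), the characteristic function of $\sqrt LV$ is at most $e^{-cQ(\lambda)}$ for $|\lambda|\le c$. Esseen's inequality on that subspace gives
$$\mathbb P\big(\max_j|V_j(\theta)|\le L^{-1/2}\big)\le CL^{-J/2}\le CN^{-16}.$$

Take a union over the $O(N^{15})$ choices of $n$, of $\log r\in N^{-10}\mathbb Z$, and of $\theta$ in a net of mesh $N^{-4}$. Since $|V_j'|\le CN^{5/2}$, we obtain $\max_j|V_j|\ge\frac12L^{-1/2}$ at every angle, with probability $1-O(1/N)$.

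On a clear circle $|P_n^{(j)}/P_n|\le(4N^{11})^j$. Thus $V_j/Z=L^{-j}(z\partial_z-k_*)^jP_n/P_n$ is $N^{O(1)}$, and the lemma follows. ∎

**Proposition 3.5.** *Almost surely, for large $N$ and all windows $(0,n,r)$ with $L\ge T^2/\log N$,*
$$\nu_n(r)=m+F(c)+O\big(\sqrt{N/U}\big).$$

*Proof.* Take $\delta=N^{-2A-10}$, with $A$ from Lemma 3.4. On a clear circle, (2.5) equals $m+F_\delta(c)+O(1)$. Proposition 3.3 therefore gives the claim at clear radii, for all windows with $l=0$. Each zero excludes at most one radius of the grid, so every $r$ lies between two clear radii at logarithmic distance $O(N^{-9})$. Finally $\nu_n$ is monotone, and $m+F(c)$ is $N^6$-Lipschitz in $\log r$. ∎

## 4. The smooth functional

We split $F$ into a quadratic statistic and a remainder, and bound the remainder. We then treat the two effects that this splitting does not cover: the mean of the coefficients, and large coefficients in short windows.

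Put $\Psi^0(z,y)=\operatorname{Re}(y\psi_\varepsilon(z))$ and $\Psi=\Psi^0-\operatorname{Re}(y\bar z)$. Their derivatives of orders $0$ to $8$ at $w=(z,y)$ are at most $B(1+|w|^2)$. By Parseval's identity $F(\eta)=H+R$, where
$$H=\sum_kh_k(|\eta_k|^2-1),\qquad h_k=La_kb_k,\qquad R=L\int_{\mathbb T}\Psi(W[\eta]).$$
Here $\sum h_k=0$, the sequence $h$ has bounded supremum and total variation, and $\|h\|_2\le C\sqrt L$.

Let $G$ have two independent centered circular Gaussian coordinates, with variances $1$ and $\sum b_k^2$. By (2.6),
$$\mathbb E\Psi^0(G+(z,y))=\operatorname{Re}\Big(\frac yz\big(1-e^{-|z|^2}\big)\Big)\tag{4.1}$$
up to an error which, with its derivatives, is $O((1+|y|)N^{-10})$. Subtracting $\operatorname{Re}(y\bar z)$ leaves a function that vanishes to order four at the origin. Hence
$$\mathbb E\nabla^j\Psi(G)=O(N^{-10})\qquad(0\le j\le3).\tag{4.2}$$

### 4.1. Concentration

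In this subsection the $\eta_k$ may be any independent centered variables with $\mathbb E|\eta_k|^2=1$, $\mathbb E|\eta_k|^p\le C$ and $|\eta_k|\le2T'$, where $1\le T'\le T$. The symbol $\nabla_k$ is the real gradient in $\eta_k$.

**Lemma 4.1.** *Let $\Xi$ be a $C^2$ function of $(\eta_k)_{k\le N}$, and put $M_k=\sup_{|\eta_k|\le2T'}|\nabla_k^2\Xi|$. Suppose that $|\nabla\Xi|\prec A_0$, $|\nabla_k\Xi|\prec A_1$, $M_k\prec A_2$ and $\sum M_k^2\prec LA_2^2$. Then*
$$\Xi-\mathbb E\Xi\prec A_0+T'A_1+\big(T'^2+\sqrt L\max_k\|\eta_k\|_4^2\big)A_2.$$

*Proof.* Let $\mathbb E_k$ denote conditioning on $\eta_0,\dots,\eta_k$, and put $g_k=\mathbb E_{k-1}\nabla_k\Xi$. Taylor's formula in $\eta_k$ gives
$$d_k:=\mathbb E_k\Xi-\mathbb E_{k-1}\Xi=g_k\cdot\eta_k+O\big((1+|\eta_k|^2)\mathbb E_{k-1}M_k\big).$$
So $\max|d_k|\prec T'A_1+T'^2A_2$, and
$$\mathbb E_{k-1}d_k^2\le C\,\mathbb E_{k-1}\big(|\nabla_k\Xi|^2+\|\eta_k\|_4^4M_k^2\big).$$
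Now apply two standard inequalities [3]. For martingale differences and $j\ge2$,
$$\Big\|\sum d_k\Big\|_j\le C_j\Big\|\Big(\sum\mathbb E_{k-1}d_k^2\Big)^{1/2}+\max|d_k|\Big\|_j.$$
For nonnegative $V_k$ and $j\ge1$, $\|\sum\mathbb E_{k-1}V_k\|_j\le C_j\|\sum V_k\|_j$. ∎

**Lemma 4.2 (Angular averages).** *Let $\Psi_\theta$ be deterministic functions whose derivatives of orders $0$ to $3$ are at most $\omega(\theta)(1+|w|^2)$. Put $\Xi=\int_{\mathbb T}\Psi_\theta(W[\eta])$ and $\Xi_G=\int_{\mathbb T}\mathbb E\Psi_\theta(G)$. Then*
$$\mathbb E\Xi-\Xi_G\prec L^{-1/2}\big(\|\omega\|_2+\|\omega\|_1\max_k\mathbb E|\eta_k|^3\big),\qquad \Xi-\Xi_G\prec L^{-1/2}\big(\|\omega\|_2+T'\|\omega\|_1\big).$$

*Proof.* At a fixed angle, Lindeberg replacement of the $\eta_k$ by Gaussians with the same covariances costs $\prec\omega(\theta)\sum|w_k|^3\mathbb E|\eta_k|^3$. The resulting Gaussian vector differs from $G$ only by its pseudo-covariance $\sum w_kw_k^{\mathsf T}e^{2ik\theta}\mathbb E\eta_k^2$, whose $L^2(\mathbb T)$ norm is $O(L^{-1/2})$. Gaussian interpolation gives the first bound.

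By Parseval's identity, $\|W[x]\|_{L^2(\mathbb T)}\le CL^{-1/2}\|x\|_2$. So Lemma 4.1 applies with
$$A_0=L^{-1/2}\|\omega\|_2,\qquad A_1=L^{-1/2}\|\omega\|_1,\qquad A_2=L^{-1}\|\omega\|_1.$$
Since $\mathbb E|\eta_k|^3\le2T'$, $\|\eta_k\|_4^2\le2T'$ and $T'\prec\sqrt L$, the second bound follows. ∎

**Proposition 4.3 (The remainder).** *Let $T'=T$, and put*
$$E_0=E_1=L^{-1/2}+t^3,\qquad E_2=t^2,\qquad E_3=t,\qquad E_4=E_5=1.$$
*For $j\le5$ and deterministic unit vectors $v_1(\theta),\dots,v_j(\theta)$, let $\mathcal I_j=\int_{\mathbb T}\nabla^j\Psi(W[\eta])[v_1,\dots,v_j]$. Then for every $k$,*
$$\sup_{|\eta_k|\le2T}|\mathcal I_j|\prec BE_j.$$
*In particular $R\prec B(\sqrt L+T^3/\sqrt L)$.*

*Proof.* The cases $j=4,5$ are immediate. We use downward induction for $j\le3$. By (4.2), (2.2) and Lemma 4.2, $\mathbb E\mathcal I_j\prec B(L^{-1/2}+t^3)$.

A first or second derivative of $\mathcal I_j$ in $\eta_k$ is $|w_k|\mathcal I_{j+1}$ or $|w_k|^2\mathcal I_{j+2}$, with suitable directions. Apply Lemma 4.1 with $A_0=BL^{-1/2}$, $A_1=BL^{-1/2}E_{j+1}$ and $A_2=BL^{-1}E_{j+2}$. Using (2.2), we get
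$$\mathcal I_j\prec B\big(L^{-1/2}+t^3+tE_{j+1}+t^2E_{j+2}\big)\prec BE_j,$$
because $L^{-1/2}\le t^2$ and $t\prec1$. Varying $\eta_k$ changes $\mathcal I_j$ by $\prec BtE_{j+1}\prec BE_j$. ∎

### 4.2. The mean and the large coefficients

We return to the variables $\eta_k$ of Section 2.

**Lemma 4.4 (The mean).** *Almost surely $F(\mu_N+\eta)=F(\eta)+O(\sqrt N)$, uniformly over windows with $l=0$.*

*Proof.* We may assume $\mu_N\ne0$. Put $(z,y)=W[\mu_N]$. By Lemma 3.1, the arc $|\theta|\le1/(U\sqrt L)$ contributes $O(\sqrt L\,U^{-1}\log N)$ to both sides. Off this arc $|(z,y)|\le CU$, by (2.3). There we apply Lemma 4.2 to $\Psi_\theta=\Psi^0(\cdot+(z,y))-\Psi^0$, with $\omega=B/(\sqrt L|\theta|)$.

We have $\|\omega\|_1\le BL^{-1/2}$ and $\|\omega\|_2\le BL^{-1/4}$. After multiplication by $L$, the error in that lemma is $\prec B(L^{1/4}+T)\le\sqrt N/U$. By (4.1) it remains to show that
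$$L\int_{\mathbb T}|\operatorname{Re}(y/z)|\min(1,|z|^2)=O(\sqrt N).$$

For $|\theta|\ge N^{-1/2}$, use $L|y||z|\le C|\theta|^{-2}$. For $|\theta|\le N^{-1/2}$, note that the zeros $v$ of $1+X+\dots+X^n$ are $(n+1)$-th roots of unity, and
$$L\operatorname{Re}\frac yz=\frac n2-m+\frac12\sum_v\frac{r^2-1}{|re^{i\theta}-v|^2}.$$
The last sum vanishes almost everywhere if $r=1$. Otherwise its modulus is at most the sum of the Poisson kernels at all $(n+1)$-th roots of unity, which has period $2\pi/(n+1)$ and mean $n+1$. So this arc also contributes $O(\sqrt N)$. ∎

**Lemma 4.5 (Short windows).** *Almost surely $F(\eta)=o(T^2)$, uniformly over windows with $L\le T^2N^\gamma$.*

*Proof.* Put $T'=TN^{-2\gamma}$ and $\sigma_k=\eta_k\mathbf 1\{|\eta_k|>T'\}$. Write $\eta_k-\sigma_k=\mu'+s'\eta_k'$, with $\eta_k'$ centered and of variance one. Then $|\eta_k'|\le2T'$ and $|\mu'|+|s'-1|\le CT'^{2-p}$. Replacing $\eta$ by $\eta'+\sigma$ therefore changes $F$ by $\prec BLT'^{2-p}\le T^2N^{-\gamma}$.

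In an interval of length $T^2N^{2\gamma}$, the expected number of indices with $\sigma_k\ne0$ is at most $CT^2N^{2\gamma}T'^{-p}\le CN^{-\gamma}$. So there is a constant $J$ such that almost surely, for large $N$, every such interval contains at most $J$ of them. Indices farther than $L\log^2N$ from $k_*$ have weights smaller than every power of $N$. We may thus assume that $\sigma$ has at most $J$ nonzero entries.

For a deterministic $\sigma$ with at most $J$ nonzero entries, each bounded by $2T$, put $(z,y)=W[\sigma]$. Then $|(z,y)|\prec1$, and Lemma 4.2 and (4.1) give
$$F(\eta'+\sigma)-L\int_{\mathbb T}\operatorname{Re}\Big(\frac yz\big(1-e^{-|z|^2}\big)\Big)\prec BT'\sqrt L\le T^2N^{-\gamma}.$$
These $\sigma$ have an $N^{-10}$-net of size $N^{O(1)}$, so the bound holds for all of them simultaneously, including the random one. Finally, by Parseval's identity the integral term is at most
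$$L\|y\|_2\|z\|_2\le CJ\max_{k\le N}|\eta_k|^2=o(T^2).\qquad∎$$

### 4.3. The decomposition

Put $X_k=|\xi_k-\mathbb E\xi|^2-1$. We have $s_N\eta_k=\xi_k-\mathbb E\xi+O(T^{1-p})$ with an error independent of $k$. Since $\sum h_k=0$, the strong law of large numbers gives, almost surely and uniformly over windows,
$$H=s_N^{-2}\sum_kh_kX_k+O(T).\tag{4.3}$$

**Proposition 4.6.** *Almost surely, uniformly for $N/2\le n\le N$ and $r>0$, with $H$ and $R$ taken at $(0,n,r)$,*
$$D_n(n\log r)=O(\sqrt N)+\begin{cases}H+R&\text{if }L\ge T^2N^\gamma,\\ o(T^2)&\text{otherwise.}\end{cases}$$

*Proof.* For $L\ge T^2/\log N$, combine (2.1), Proposition 3.5 and Lemmas 4.4 and 4.5. At the two radii where $L=T^2/\log N$, the quantity $m$ is within $o(T^2)$ of $0$ and of $n$, respectively. Both $\nu_n(r)$ and $n\Phi(n\log r)$ are monotone with values in $[0,n]$, which gives the claim beyond these radii. ∎

*Proof of the first half of Theorem 1.3.* Let $2<p<4$. By summation by parts and the Marcinkiewicz–Zygmund strong law,
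$$\Big|\sum h_kX_k\Big|\le C\max_{k\le N}|X_0+\dots+X_k|=o(N^{2/p}).$$
For $L\ge T^2N^\gamma$, Proposition 4.3 gives $R\prec B(\sqrt N+T^2N^{-\gamma/2})$, so that $R=o(N^{2/p})$ almost surely and uniformly. Now apply (4.3) and Proposition 4.6. ∎

## 5. Gaussian approximation

Proposition 4.3 loses a small power of $N$. We remove this loss by a normal approximation with polynomial error, followed by chaining. In this section $p\ge3$.

Choose an absolute power $B_0$ of $U$, rounded to an integer, so large that $B\sqrt L\le\sqrt N/U$ for $|u|\ge B_0$, with the $B$ of Proposition 4.3. Call a window *central* if $|u|\le B_0$. For central windows $t\le BN^{-1/6}$ and $E_1\le BN^{-1/2}$. Proposition 4.3 then gives, uniformly in $|\eta_k|\le2T$,
$$\nabla_kR\prec B,\qquad\nabla_k^2R\prec BN^{-1/3},\qquad\nabla_k^3R\prec BN^{-2/3}.\tag{5.1}$$

### 5.1. Covariances

For two windows put
$$C_q(\tau,\tau')=\frac1{4q^2}(r\partial_r)(r'\partial_{r'})\int_{\mathbb T}\Big|\sum_ka_ka_k'e^{ik\theta}\Big|^{2q}.$$
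In particular $C_1=\sum h_kh_k'$.

**Lemma 5.1.**

(a) *$C_q(\tau,\tau)\le CLq^{-3/2}$.*

(b) *If $|u-u'|\le1$, then $|C_q(\tau,\tau')-C_q(\tau,\tau)|\le CqLd$.*

(c) *For $\tau=(0,n,e^{x/n})$ and $\tau'=(0,n,e^{x'/n})$, we have $C_q/n\to K_q(x,x')$.*

*Proof.* Suppose first that the windows have the same $l$ and $n$. Let $\pi_k(r)$ be the $q$-fold convolution of $(a_k^2)$. By Parseval's identity the integral defining $C_q$ is $\sum\pi_k(r)\pi_k(r')$, and $r\partial_r\pi_k=2(k-qm)\pi_k$. Put $\phi_r=\sum a_k^2e^{ik\theta}$ and $\chi_r=\sum h_ke^{ik\theta}$. A second use of Parseval's identity gives
$$C_q=\int_{\mathbb T}\chi_r\overline{\chi_{r'}}\big(\phi_r\overline{\phi_{r'}}\big)^{q-1}.$$
By $\sum h_k=0$ and summation by parts,
$$|\chi_r|\le CL\min\big(L|\theta|,(L|\theta|)^{-1}\big).$$
Also
$$1-|\phi_r|^2=\sum_{j,k}a_j^2a_k^2\big(1-\cos(j-k)\theta\big)\ge c\min(1,L^2|\theta|^2),$$
as one sees by keeping only $j,k\in I_*$. These bounds give (a). They also give (c), by dominated convergence in $v=n\theta$.

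For (b), carry out the differentiations. Then $C_q/LL'$ is an average of integrals of products of $2q$ entries of $\mathcal A$ or $\bar{\mathcal A}$. All but two of the factors are bounded by one, and these two are bounded by $C$. Each factor has $L^2$ norm $O(L^{-1/2})$. By (2.4), replacing $\tau'$ by $\tau$ changes it by $O(L^{-1/2}d)$ in $L^2$. Change the factors one at a time and apply the Cauchy–Schwarz inequality. ∎

Each $K_q$ is continuous by dominated convergence, and (a) and (c) give $K_q(x,x)\le Cq^{-3/2}/(1+|x|)$. This proves the properties of $K$ stated in the introduction.

Put
$$\vartheta_q=\int_0^\infty\hat\rho(2\varepsilon\sqrt s)\,\frac{s^{q-1}e^{-s}}{(q-1)!}\,ds\in[0,1],$$
so that $\vartheta_q\to1$ as $N\to\infty$. Let $\zeta_N=\mathbb E\eta_0^2$. Let $\varkappa=0$, or, if $p=4$, let $\varkappa\in\{0,1\}$. Put $S(\tau)=N^{-1/2}(R+\varkappa H)$, and let $\Gamma$ be the centered Gaussian field on windows with covariance
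$$\frac1N\Big(\varkappa\operatorname{Var}(|\eta_0|^2)\,C_1+\sum_{q\ge2}\vartheta_q^2\big(1+|\zeta_N|^{2q}\big)C_q\Big).\tag{5.2}$$
The next proof shows that each $C_q$ is a covariance. Since $\sum_q\min(qd,q^{-3/2})\le Cd^{1/5}$, Lemma 5.1 gives
$$\operatorname{Var}\Gamma(\tau)\le CL/N,\qquad\operatorname{Var}\big(\Gamma(\tau)-\Gamma(\tau')\big)\le Cd^{1/5}L/N.\tag{5.3}$$

### 5.2. Normal approximation

**Proposition 5.2.** *Fix $j$. Let $\tau_1,\dots,\tau_j$ be central, and let $\phi:\mathbb R^j\to\mathbb R$ have derivatives of orders $1,2,3$ bounded by one. Then*
$$\big|\mathbb E\phi\big((S(\tau_i))_i\big)-\mathbb E\phi\big((\Gamma(\tau_i))_i\big)\big|\le e_N:=BN^{-1/6}+C\varkappa N^{-1/2}\mathbb E|\eta_0|^6.$$
*Moreover $\sum_Ne_N<\infty$, the sum being over powers of two.*

*Proof.* For $p=4$ the summability follows from
$$\sum_NN^{-1/2}\,\mathbb E\big[|\xi|^6;\,|\xi|^4\le N\big]\le C\,\mathbb E|\xi|^4.$$

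*Replacement.* Regard $R$ as a function of the $\eta_k$, and $H$ as a linear function of $v_k=|\eta_k|^2-1$. Replace the pairs $(\eta_k,v_k)$, one at a time, by Gaussian vectors with the same first two moments. If $\varkappa=0$, omit the $v_k$.

The bounds (5.1) remain valid for the mixed sequences. Indeed, truncating the Gaussian variables at $T$ and renormalizing them changes every moment by less than any power of $N$, and Proposition 4.3 applies to the truncated sequence. By third-order Taylor expansion at $(\eta_k,v_k)=0$, each replacement costs at most
$$N^{-3/2}\big(B\,\mathbb E|\eta_k|^3+C\varkappa\mathbb E|v_k|^3\big)+BN^{-4/3}\,\mathbb E\big(|\eta_k|^3+\varkappa|v_k||\eta_k|^2\big)+BN^{-7/6}\,\mathbb E|\eta_k|^3,$$
plus the same expression for the Gaussian pair. The total is at most $e_N$. From now on the pairs are Gaussian.

*Second-order Poincaré inequality.* We use the following bound, which is [14, Theorem 6.1.2] combined with the second-order Poincaré estimate of [4, 15]. Let $S$ be a smooth vector function of a standard Gaussian vector, and let $\Gamma$ be centered Gaussian, possibly degenerate. Then
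$$|\mathbb E\phi(S)-\mathbb E\phi(\Gamma)|\le C_j\Big(|\mathbb ES|+|\operatorname{Cov}S-\operatorname{Cov}\Gamma|+\max_i\big\||\nabla S_i|\big\|_4\max_i\big\|\|\nabla^2S_i\|_{\rm op}\big\|_4\Big).$$
The inequality $\|W[x]\|_2\le CL^{-1/2}\|x\|_2$ gives $|\nabla R|\prec B\sqrt N$ and $\|\nabla^2R\|_{\rm op}\prec B$. So the last term is at most $BN^{-1/2}$.

The pseudo-covariance of $W(\theta)$ is at most $B/(1+N|2\theta|)$ by (2.3), and $\mathbb E\Psi(G)=0$. Hence $|\mathbb ER|\le B$. As $R$ is even and $H$ is now linear, they are uncorrelated, and $H$ supplies the first term of (5.2). It remains to compute the covariance of $R$.

*Circular coefficients.* Expand the exponential in (2.6) in Wick powers of a standard circular Gaussian variable. This gives
$$\psi_\varepsilon(Z)=\sum_{q\ge1}\vartheta_q\frac{(-1)^{q-1}}{q!}{:}Z^{q-1}\bar Z^q{:}\,.$$
In $\Psi$ the term $q=1$ has the negligible coefficient $\vartheta_1-1=O(N^{-10})$. We also have
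$$2qL\operatorname{Re}\big(Y{:}Z^{q-1}\bar Z^q{:}\big)=r\partial_r{:}|Z|^{2q}{:}\,,\qquad \mathbb E\big[{:}|Z|^{2q}{:}\,{:}|Z'|^{2q}{:}\big]=q!^2|\mathbb EZ\bar Z'|^{2q},$$
and different orders are orthogonal. So for circular coefficients the covariance of $R$ is $\sum_{q\ge2}\vartheta_q^2C_q+O(1)$.

*General coefficients.* Let $c(\theta,\theta')=\operatorname{Cov}(\Psi(W(\theta)),\Psi(W'(\theta')))$. The two vectors have the cross-covariance $\mathcal A(\theta-\theta')$, the cross pseudo-covariance $\zeta_N\mathcal A(\theta+\theta')$, and their own two pseudo-covariances. Let $c_-$ be the covariance when only the first of these four matrices is kept, and $c_+$ the covariance when only the second is kept.

The circular computation evaluates $LL'\iint c_-$. Since $\Psi$ is invariant under conjugation, it also gives
$$LL'\iint c_+=\sum_{q\ge2}\vartheta_q^2|\zeta_N|^{2q}C_q+O(1).$$

Interpolate the cross terms linearly from zero. The first derivative of the covariance vanishes at zero, because $\Psi$ is even. Thus $|c|$ and $|c_\pm|$ are at most $B(|\mathcal A(\theta-\theta')|+|\mathcal A(\theta+\theta')|)^2$. By (2.3), their integrals off the two strips $|\theta\pm\theta'|\le N^{-1/2}$ are at most $BN^{-3/2}$.

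On the strip $|\theta\pm\theta'|\le N^{-1/2}$, Gaussian interpolation bounds $|c-c_\pm|+|c_\mp|$ by
$$\frac B{1+N|\theta\mp\theta'|}+\frac B{1+N|2\theta|}+\frac B{1+N|2\theta'|},$$
whose integral over the strip is again at most $BN^{-3/2}$. Therefore $LL'\iint|c-c_--c_+|\le B\sqrt N$, and $|\operatorname{Cov}S-\operatorname{Cov}\Gamma|\le BN^{-1/2}$. ∎

### 5.3. Chaining

**Proposition 5.3.** *Almost surely, for large $N$ and all central windows with $l=l'=0$ and $|u-u'|\le1$,*
$$|R(\tau)|\le C\Lambda_N(1+|u|)^{-1/4}+\sqrt N,$$
$$|R(\tau)-R(\tau')|\le C\Lambda_N\big(|n-n'|/N+|u-u'|\big)^{1/40}+\sqrt N.$$

*Proof.* We take $\varkappa=0$.

*Fine increments.* Let $\Xi=R(\tau)-R(\tau')$. Its derivative in a direction $x$ is
$$L\int_{\mathbb T}\big(\nabla\Psi(W)-\nabla\Psi(W')\big)\cdot W[x]+\sum_k\int_{\mathbb T}\nabla\Psi(W')\cdot(Lw_k-L'w_k')x_ke^{ik\theta}.$$
Rosenthal's inequality and (2.4) give $\sup|W-W'|\prec d+t$. Apply Parseval's identity to the first term, and Proposition 4.3 with $j=1$ to the second. We obtain $|\nabla\Xi|\prec B\sqrt N(d+t)$.

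Proposition 5.2 with $\phi(x)=x$ gives $|\mathbb ER|\le BN^{1/3}$. Now Lemma 4.1, (5.1) and $T\le N^{1/3}$ give
$$R(\tau)-R(\tau')\prec B\big(\sqrt N\,d+N^{1/3}\big).\tag{5.4}$$

For $i\ge1$ consider the grid $2^{-i}\mathbb Z^2$ in the coordinates $(n/N,u)\in[\frac12,1]\times[-B_0,B_0]$. By (5.4) we can choose $i_*$, with $2^{i_*}\le B$, so that rounding a window to the grid of level $i_*$ changes $R$ by $\prec\sqrt N/U$.

*Coarse increments.* A link of level $i\le i_*$ is a pair of neighboring points of the $i$-th grid, diagonal neighbors included. For $j\ge1$ there are at most $C4^i$ links with $1+|u|\in[j,j+1]$. By (5.3), the increment of $\Gamma$ over such a link has variance at most $Cj^{-9/10}2^{-i/10}$. Assign to the link the threshold
$$C_1\sqrt{\log\log N}\,j^{-1/4}2^{-i/40}.$$
Assign the same threshold, with $i=1$, to the values at the points of the first grid. For large $C_1$, the Gaussian probabilities of exceeding half of the thresholds have sum at most
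$$C\sum_{i,j\ge1}4^i\exp\big(-cC_1^2j^{2/5}2^{i/20}\log\log N\big)\le C(\log N)^{-2}.$$

There are at most $B$ links, and each threshold is at least $1/B$. By Proposition 5.2 with smooth cutoffs, the probability that $S$ exceeds some threshold is at most $C(\log N)^{-2}+BN^{-1/6}$. This is summable over $N$.

Almost surely, then, no threshold is exceeded for large $N$. Summing along the successive roundings of $\tau$ gives the first bound. If $\tau$ and $\tau'$ are within $2^{-i}$ of each other, their roundings at level $i$ coincide or form a link. Summing from that level gives the second bound. ∎

## 6. The functional law

We now take $p=4$ and $\varkappa=1$. The estimates of Section 5 give compactness, and Proposition 5.2 identifies the limit points on finite sets.

*Proof of Theorem 1.2.*

*Step 1: compactness.* We use Strassen's theorem [18]. It states that the interpolated partial sums of centered i.i.d. variables of variance $\sigma^2$, rescaled to $[0,1]$ and divided by $\Lambda_N$, are almost surely relatively compact, with limit set $\{g:g(0)=0,\ \|g'\|_2\le\sigma\}$. By summation by parts,
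$$\Big|\sum_{k\le N}h_kX_k\Big|\le C\sqrt{\log\log N}\,\|h\|_2+o(\Lambda_N),$$
uniformly over sequences $h$ of bounded supremum and total variation. We have $\|h\|_2\le C\sqrt L$, and (2.4) gives $\|h-h'\|_2\le C\sqrt L\,d$. So by (4.3), $H$ satisfies the bounds of Proposition 5.3 up to $o(\Lambda_N)$, the first of them for all windows.

For noncentral windows with $L\ge T^2N^\gamma$, Proposition 4.3 gives $R=o(\sqrt N)$. Proposition 4.6 now shows that almost surely
$$|D_n(x)|/\Lambda_n\le C(1+|x|)^{-1/4}+o(1)\tag{6.1}$$
uniformly on $\mathbb R$. It also shows that, for $n,n'\in[N/2,N]$ and $|x|,|x'|\le A$,
$$\Big|\frac{D_n(x)}{\Lambda_n}-\frac{D_{n'}(x')}{\Lambda_{n'}}\Big|\le C_A\Big(\frac{|n-n'|}N+|x-x'|\Big)^{1/40}+o(1).\tag{6.2}$$
By the Arzelà–Ascoli argument, $(D_n/\Lambda_n)$ is relatively compact and its limit points are continuous.

*Step 2: limit points lie in $\mathcal B$.* Fix a finite set $\mathbf x\subset\mathbb Q$, and let $\Sigma$ be the matrix of $K$ on $\mathbf x$. The restriction of $\mathcal B$ to $\mathbf x$ is $\mathcal B_{\mathbf x}=\{\Sigma^{1/2}v:|v|\le1\}$.

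Let $S_n$ and $\Gamma_n$ be the vectors of values of $S$ and $\Gamma$ at the windows $(0,n,e^{x/n})$, $x\in\mathbf x$. By Proposition 4.6, $D_n|_{\mathbf x}=\sqrt NS_n+O(\sqrt N)$. By Lemma 5.1, the covariance of $\sqrt{N/n}\,\Gamma_n$ tends to $\Sigma$. Hence for each $\epsilon>0$ there is $c>0$ with
$$\mathbb P\big(\operatorname{dist}(\sqrt N\,\Gamma_n/\Lambda_n,\mathcal B_{\mathbf x})>\epsilon\big)\le C(\log N)^{-1-c}.$$
Proposition 5.2 with a smooth cutoff gives the same bound for $S_n$, with $2\epsilon$ in place of $\epsilon$ and an additional term $Ce_N$.

Apply the Borel–Cantelli lemma along the degrees $n\in2^{-i}N\mathbb Z\cap[N/2,N]$. Then let $i\to\infty$, using (6.2), and let $\epsilon\to0$. Almost surely, every limit point restricts to an element of $\mathcal B_{\mathbf x}$, for every finite $\mathbf x\subset\mathbb Q$. Since the limit points and $K$ are continuous, the limit points lie in $\mathcal B$.

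*Step 3: every element of $\mathcal B$ is a limit point.* Fix $\mathbf x$, $\epsilon>0$ and $g=\Sigma^{1/2}v$ with $|v|<1$. Take $n=N=2^{ij}$, where $i\ge3$ is fixed and $j\to\infty$. Let $\tilde S_N$ and $\tilde\Gamma_N$ be defined as $S_N$ and $\Gamma_N$, but with $l=2^{-i}N+1$. The vectors $\tilde S_N$ use disjoint blocks of the $\xi_k$, so they are independent.

Put $\ell_N=\sqrt{2\log\log N}$. By (5.3), $\mathbb E|\Gamma_N-\tilde\Gamma_N|^2\le C_{\mathbf x}2^{-i/10}$. So if $i$ is large enough, then for all large $j$,
$$\mathbb P\big(|\Gamma_N-\tilde\Gamma_N|>\epsilon\ell_N\big)\le j^{-2},\qquad\mathbb P\big(|\Gamma_N/\ell_N-g|<\epsilon\big)\ge j^{-|v|^2-o(1)}.$$
As $\sum e_N<\infty$, Proposition 5.2 yields
$$\sum_j\mathbb P\big(|S_N-\tilde S_N|>2\epsilon\ell_N\big)<\infty,\qquad\sum_j\mathbb P\big(|\tilde S_N/\ell_N-g|<3\epsilon\big)=\infty.$$
By the two Borel–Cantelli lemmas, almost surely $|S_N/\ell_N-g|<5\epsilon$ infinitely often.

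Intersect these events over countably many $\mathbf x$, $v$ and $\epsilon$. Every element of $\mathcal B$ is then a pointwise limit on $\mathbb Q$ of limit points of $D_n/\Lambda_n$. The set of limit points is compact and consists of continuous functions, so it contains $\mathcal B$. ∎

We have $\max_{g\in\mathcal B}\|g\|_\infty=\max_x\sqrt{K(x,x)}$ and $K(0,0)\ge K_2(0,0)>0$. Together with $|\Delta_n-\|D_n\|_\infty|\le1$, this proves Theorem 1.1 when $\mathbb E|\xi|^4<\infty$.

## 7. Necessity of the moment conditions

A large leading coefficient forces a large radial discrepancy. This gives the converse in Theorem 1.3, and it reduces the converse in Theorem 1.1 to laws with three finite moments.

**Lemma 7.1 (The leading coefficient).** *If $\xi_n\ne0$, then*
$$\|D_n\|_\infty\ge\frac{n|\xi_n|^2}{e\sum_{k\le n}|\xi_k|^2}.$$

*Proof.* Put $\Delta=\|D_n\|_\infty>0$ and $X=n/2\Delta$. We have $\int_0^X\Phi=\frac12\log\frac{e^{2X}-1}{2X}$. So Jensen's formula gives
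$$\int_{\mathbb T}\log\frac{|f_n|}{|\xi_n|}=\int_0^\infty\Big(1-\frac{\nu_n(e^{x/n})}n\Big)dx\ge\int_0^X(1-\Phi)\,dx-\frac{X\Delta}n\ge\frac12\log\frac n\Delta-\frac12.$$
By concavity of the logarithm and Parseval's identity, $\int_{\mathbb T}\log|f_n|\le\frac12\log\sum|\xi_k|^2$. ∎

The next lemma is a weak form of a theorem of Kesten [12]. We include the short proof.

**Lemma 7.2.** *If $V,V_0,V_1,\dots\ge0$ are i.i.d. with infinite mean, then almost surely $V_n>V_0+\dots+V_{n-1}$ infinitely often.*

*Proof.* Put $M(x)=\mathbb E\min(V,x)$. Then $M(x)\to\infty$, and $x/M(x)$ is nondecreasing and unbounded. As $x\to\infty$, the variable $\min(V,x)/M(x)$ has mean one and tends to zero. It is dominated by $V/M(V)$, read as zero when $V=0$. Hence $\mathbb E[V/M(V)]=\infty$.

For large $n$ choose $x_n$ with $x_n=2nM(x_n)$. Then $\sum\mathbb P(V>x_n)=\infty$. Markov's inequality for $\sum_{k<n}\min(V_k,x_n)$ gives $\mathbb P(V_0+\dots+V_{n-1}<x_n)\ge\frac12$.

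Given $n_0$, choose $n_1$ so that with probability at least $\frac12$ some $n\in[n_0,n_1]$ has $V_n>x_n$. The event that $n$ is the last such index is independent of $V_0,\dots,V_{n-1}$. So the asserted inequality holds for some $n\ge n_0$ with probability at least $\frac14$. The Hewitt–Savage law completes the proof. ∎

*Proof of the second half of Theorem 1.3.* If $\mathbb E|\xi|^2=\infty$, Lemmas 7.1 and 7.2 give $\|D_n\|_\infty\ge n/2e$ infinitely often. Otherwise Lemma 7.1 and the strong law give $\|D_n\|_\infty\ge c|\xi_n|^2$ for large $n$. If $\mathbb E|\xi|^p=\infty$, then $\limsup|\xi_n|^2/n^{2/p}=\infty$ by the second Borel–Cantelli lemma. ∎

*Proof of Theorem 1.1 when $\mathbb E|\xi|^4=\infty$.* If $\mathbb E|\xi|^3=\infty$, apply Theorem 1.3. Otherwise use Propositions 4.6 and 5.3 and (4.3), with $p=3$ and $r=1$. Almost surely they give
$$D_n(0)=(1+o(1))\sum_{k=0}^n\frac{k-n/2}{n+1}X_k+O(\Lambda_n),$$
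where the $X_k$ have infinite variance.

For an i.i.d. sequence $V$ put
$$\mathcal L(V)=\limsup_{n\to\infty}\Lambda_n^{-1}\Big|\sum_{k=0}^n\frac{k-n/2}{n+1}V_k\Big|.$$
This is almost surely constant by Kolmogorov's zero–one law, and it is subadditive in $V$.

Let $\tilde X$ be the difference of two independent copies of $(X_k)$, so that $\mathcal L(\tilde X)\le2\mathcal L(X)$. Reversing the signs of the terms with $|\tilde X_k|>A$ preserves the law of $\tilde X$. The average of the original and the reversed sequence is $\tilde X\mathbf 1\{|\tilde X|\le A\}$. Therefore
$$2\mathcal L(X)\ge\mathcal L\big(\tilde X\mathbf 1\{|\tilde X|\le A\}\big)=\Big(\tfrac1{12}\,\mathbb E\big[\tilde X_0^2;\,|\tilde X_0|\le A\big]\Big)^{1/2},$$
where the equality is Strassen's theorem. Letting $A\to\infty$ gives $\mathcal L(X)=\infty$, and hence $\limsup\Delta_n/\Lambda_n=\infty$. ∎

## References

1. V. Bally, L. Caramellino and G. Poly, *Non universality for the variance of the number of real roots of random trigonometric polynomials*, Probab. Theory Related Fields 174 (2019).
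2. J. Buckley and N. Feldheim, *The winding of stationary Gaussian processes*, Probab. Theory Related Fields 172 (2018).
3. D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973).
4. S. Chatterjee, *Fluctuations of eigenvalues and second order Poincaré inequalities*, Probab. Theory Related Fields 143 (2009).
5. B. Chen, X. Fang and Y. Zhang, *A joint functional central limit theorem for the $L^p$-norm profile of random Littlewood polynomials*, arXiv:2611.34306.
6. N. A. Cook and H. H. Nguyen, *Universality of the minimum modulus for random trigonometric polynomials*, Discrete Analysis 2021:20.
7. Y. Do, H. H. Nguyen and O. Nguyen, *Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots*, Ann. Inst. Henri Poincaré Probab. Stat. 58 (2022).
8. P. Erdős, *Some unsolved problems*, Magyar Tud. Akad. Mat. Kutató Int. Közl. 6 (1961).
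9. H. Finkelstein, *The law of the iterated logarithm for empirical distributions*, Ann. Math. Statist. 42 (1971).
10. I. Ibragimov and O. Zeitouni, *On roots of random polynomials*, Trans. Amer. Math. Soc. 349 (1997).
11. S. Kawada, *Universal radial laws for random polynomials: Erdős Problem #522 and non-universal fluctuations*, arXiv:2610.11324.
12. H. Kesten, Solution to Problem 5716, Amer. Math. Monthly 78 (1971).
13. A. Kiro and A. Nishry, *Fluctuations for zeros of Gaussian Taylor series*, J. London Math. Soc. 104 (2021).
14. I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
15. I. Nourdin, G. Peccati and G. Reinert, *Second order Poincaré inequalities and CLTs on Wiener space*, J. Funct. Anal. 257 (2009).
16. L. A. Shepp and R. J. Vanderbei, *The complex zeros of random polynomials*, Trans. Amer. Math. Soc. 347 (1995).
17. M. Sodin and B. Tsirelson, *Random complex zeroes, I. Asymptotic normality*, Israel J. Math. 144 (2004).
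18. V. Strassen, *An invariance principle for the law of the iterated logarithm*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 3 (1964).
19. O. Yakir, *Approximately half of the roots of a random Littlewood polynomial are inside the disk*, arXiv:2011.06234.
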